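\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ed}{\mathsf{e}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Contact process on the configuration model]
{Metastable density and exponential rate for the contact process on the
configuration model with general degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

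\begin{abstract}
We consider the contact process with any infection rate on the configuration
model with any limiting degree distribution other than the point mass at two.
We prove that the logarithm of the extinction time, divided by the number of
vertices, converges to a constant, and we compute this constant when the mean
degree is infinite. This answers questions of Can and Schapira and of Schapira
and Valesin. We also prove that along every diverging sequence of times, with
high probability the process is either extinct or has a density close to a
constant, which we identify. When this constant is positive, the normalized
extinction time is asymptotically exponential.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the metastability theorem of Can and Schapira \cite{CS} from
power laws with exponent in $(1,2]$ to general degree distributions, and
determines the time scale on which it holds.

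In the contact process $(\xi_t)_{t\ge0}$ with infection rate $\lambda>0$ on a
graph, each infected vertex recovers at rate $1$ and transmits the infection
along each of its edges at rate $\lambda$, see \cite{L1}. We view $\xi_t$ as the
set of infected vertices. Unless stated otherwise the process starts from full
occupancy. On a finite graph it reaches the empty set at a finite time $\tau$,
the extinction time.

On the configuration model with $n$ vertices and power law degrees, the
infection survives for a very long time for every $\lambda>0$. This was
discovered by Chatterjee and Durrett \cite{CD}. For exponents $a>2$, the
extinction time $\tau_n$ is exponential in $n$ \cite{MMVY}, and the density of
infected sites was found up to constant factors in \cite{MVY}. For $a\in(1,2]$,
Can and Schapira \cite{CS} proved that the density at time $t_n$ converges to an
explicit constant if $t_n\to\infty$ and $t_n\le e^{cn}$, and that $\tau_n$ has
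an exponential limit law. They observed that $c$ can be any constant below
$\liminf n^{-1}\log E(\tau_n)$, and asked whether this sequence converges.
Schapira and Valesin \cite{SV} proved the existence of such an exponential rate
for percolation clusters and truncated Galton--Watson trees. They listed the
configuration model and the Erd\H{o}s--R\'enyi graph as open cases.

For general degrees with finite mean, the phase transition was studied in
\cite{BNNS,NNS,JLM}. The last two papers identify the threshold for
exponentially long survival with the survival threshold of the limiting tree. In
\cite{JLM} it is also shown that the density is asymptotically at most the
survival probability on the tree, and the matching lower bound is reduced to a
condition that has to be checked for each model. For random regular graphs see
\cite{LS,MV,Su}.

\smallskip
We now describe our setting. Let $G_n$ be the configuration model with $n$
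vertices and degrees $d_v\ge1$, and let $p_n(j)$ be the proportion of vertices
of degree $j$. Throughout the paper we assume that there is a probability
distribution $p$ on $\{1,2,\dots\}$ with $p(2)<1$, such that
\begin{equation}\label{hyp}
\begin{gathered}
p_n(j)\to p(j)\ \text{ for all }j,\qquad
\sum_j jp_n(j)\to m:=\sum_j jp(j),\\
\sum_j p_n(j)\log j\to\sum_j p(j)\log j .
\end{gathered}
\end{equation}
The last two limits may be infinite. We take the degrees deterministic. By
conditioning and passing to subsequences, the results extend to random degrees
satisfying \eqref{hyp} in probability. This covers i.i.d.\ degrees of law $p$
without any moment assumption, as well as the truncated power laws of \cite{CS}.
The case $p(2)=1$ is excluded because it includes the $2$-regular graph, whose
largest component contains a random proportion of the vertices.

We write $P$ and $E$ for probability and expectation given the graph, and $\PP$
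and $\EE$ when the graph is averaged as well. Set
\[
\pi_j=\frac{\lambda j}{1+\lambda j},\qquad
\gamma^*=-\sum_j p(j)\log(1-\pi_j^2)
=\sum_j p(j)\log\frac{(1+\lambda j)^2}{1+2\lambda j}.
\]
When $m<\infty$, the graphs $G_n$ converge locally to a Galton--Watson tree
$\TT$ with root $o$, described in Section \ref{ss.model}. Define
\[
\rho=\begin{cases}
\sum_j p(j)\,\pi_j&\text{if }m=\infty,\\
\PP(\text{the process on $\TT$ started from $o$ survives forever})
&\text{if }m<\infty.
\end{cases}
\]
Our first result has no upper restriction on time.

\begin{theo}\label{td}
For every $\lambda>0$ and every sequence $t_n\to\infty$,
\[
\frac{|\xi_{t_n}|}{n}-\rho\,\one(\tau_n>t_n)\longrightarrow0
\qquad\text{in probability.}
\]
\end{theo}

The second one describes the extinction time.

\begin{theo}\label{tr}
For every $\lambda>0$ the following assertions hold.
\begin{itemize}
\item[(i)] There is a constant $\gamma=\gamma(p,\lambda)\in[0,\gamma^*]$ such that
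\[
\frac1n\log\tau_n\longrightarrow\gamma\quad\text{and}\quad
\frac1n\log E(\tau_n)\longrightarrow\gamma\qquad\text{in probability.}
\]
Moreover $\gamma>0$ if and only if $\rho>0$.
\item[(ii)] If $m=\infty$, then $\gamma=\gamma^*$.
\item[(iii)] If $\rho>0$, then $P(\tau_n>xE(\tau_n))\to e^{-x}$ in probability,
for all $x\ge0$.
\end{itemize}
\end{theo}

Thus when $\rho>0$ and $t_n\to\infty$, the density at time $t_n$ converges to
$\rho$ if and only if $t_n/E(\tau_n)\to0$ in probability. In the setting of
\cite{CS}, it converges to $\rho$ at time $e^{cn}$ for every $c\in(0,\gamma^*)$,
and for no $c>\gamma^*$. Note also that the extinction time is superexponential
exactly when $\sum_jp(j)\log j=\infty$. When $m<\infty$ we obtain $\gamma$ as a
limit, see \eqref{defgamma}, and we have no closed formula for it.

\smallskip
Let us comment on the proofs. When $m=\infty$, a typical vertex is adjacent only
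to hubs, which form a set of size $o(n)$. Before the infection disappears,
almost every vertex must recover without reinfecting a hub. We show that for a
vertex of degree $j$ this has probability at most about $1-\pi_j^2$,
\emph{whatever the hubs do}. For $j=1$ this is the known cost per leaf of
extinction on a star, see Jo \cite{Jo}, who obtains sharp asymptotics on stars
and attributes the exponent to Wang.

When $m<\infty$, we first study extinction in a fixed time $T$. The main point
is that its probability on a $k$-fold lift of a graph is at most the $k$-th
power of its probability on the graph. This is an analogue of Ruozzi's
inequality for log-supermodular partition functions \cite{R}. As in \cite{R,V},
it gives a lower bound of Bethe type. We match this bound by a first moment
computation conditioned on the local structure of the graph, an idea found in
\cite{BC,BoC}. To pass to exponential times, we show that from any macroscopic
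subset of the giant component the process returns to density close to $\rho$ in
bounded time, except with exponentially small probability.

Finally, times comparable to $E(\tau_n)$ are handled by a coupling estimate,
Proposition \ref{pcouple}, which holds on every connected graph and for every
$\lambda$.

\smallskip
The plan is the following. Section 2 contains general facts on the process and
on the graph. Section 3 treats the case $m=\infty$, and Sections 4 and 5 the
case $m<\infty$. Theorems \ref{td} and \ref{tr} are proved in Sections 6 and 7.
The last section extends them to simple graphs, including the
Erd\H{o}s--R\'enyi graph.

\section{Preliminaries}

\subsection{Graphical construction of the contact process}
Graphs may have loops and multiple edges. We identify a half-edge $a$ with the
oriented edge that starts with it, and write $\bar a$ for its partner. We attach
independent Poisson processes to the graph: \emph{recovery marks} at rate $1$ on
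each vertex, and \emph{arrows} at rate $\lambda$ on each oriented edge. An
\emph{infection path} moves forward in time, meets no recovery mark, and makes
finitely many jumps, each along an arrow. We write $(v,s)\to(w,t)$ if such a
path joins these two points, and we set
$\xi^A_t=\{w:(v,0)\to(w,t)\text{ for some }v\in A\}$. This is increasing in $A$
and in the graph. By time reversal (self-duality), $\xi_t^A$ has the same law as
$\{v:\xi^v_t\cap A\ne\varnothing\}$.

Let $G$ be a finite graph with vertex set $V$. Put $|G|=|V|$,
$\pi_v=\pi_{d_v}$, and
\[
f_t(A)=P(\xi^A_t=\varnothing),\qquad Z_t(G)=f_t(V)=P(\tau\le t).
\]
The Markov property and monotonicity give
\begin{equation}\label{submult}
P(\tau>t+s)\le P(\tau>t)P(\tau>s),\qquad\text{hence}\qquad
E(\tau)\le t/Z_t(G).
\end{equation}
Van den Berg, H\"aggstr\"om and Kahn \cite{BHK} proved that for any $W\subset V$
the law of $\xi_t$ conditioned on $\xi_t\cap W=\varnothing$ is positively
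associated, see also \cite[Theorem 1.8]{L2}. Since
$f_t(A)=P(\xi_t\cap A=\varnothing)$, the choice $W=A\cap B$ gives
\begin{equation}\label{bhk}
f_t(A)f_t(B)\le f_t(A\cup B)f_t(A\cap B)\le f_t(A\cup B).
\end{equation}

The next lemma sharpens the upper bound on $E(\tau)$ in \cite[Section 6]{CS}. A
related vertex by vertex argument appears in \cite{KSV}.

\begin{lem}\label{lup}
Let $t>0$ and $x_v=(1-\pi_v)(1-e^{-t})$.
\begin{itemize}
\item[(i)] $\xi_t$ is stochastically dominated by a random set containing each
$v$ independently with probability $1-x_v$.
\item[(ii)] $f_t(A)\ge\prod_{v\in A}x_v$ for all $A\subset V$.
\item[(iii)] $E(\tau)\le4\log(2|G|)\prod_{v}(1-\pi_v^2)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the recovery marks at $v$ and the arrows into $v$ during $[0,t]$. With
probability at least $x_v$ there is such a point and the last one is a recovery
mark, in which case $v\notin\xi_t$. These events are independent. This gives
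(i), and (ii) follows by duality. Combining the two,
\[
Z_{2t}(G)=Ef_t(\xi_t)\ge\prod_v\big(x_v+(1-x_v)x_v\big)
\ge(1-e^{-t})^{|G|}\prod_v(1-\pi_v^2).
\]
Now take $t=\log(2|G|)$ and use \eqref{submult}.
\end{proof}

\subsection{Configuration model and notation}\label{ss.model}
The graph $G_n$ is obtained by giving $d_v$ half-edges to each $v\in V_n$ and
matching the $L_n=\sum_vd_v$ half-edges uniformly at random ($L_n$ is even). The
matching can be revealed one half-edge at a time. We write
$\vol(U)=\sum_{v\in U}d_v$, and $\ed(U,U')$ for the number of edges between
disjoint sets $U$ and $U'$. A statement holds w.h.p.\ if its $\PP$-probability
tends to one.

Suppose that $m<\infty$. Then the degrees are uniformly integrable, so
$\vol(U)/n$ is uniformly small when $|U|/n$ is small. By Lemma \ref{lup}(ii),
there is a function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$, such that
\begin{equation}\label{kill}
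f_t(A)\ge e^{-\omega(\eps)n}\qquad\text{whenever }|A|\le\eps n\text{ and }t\ge1.
\end{equation}
Let $\hat\TT$ be the Galton--Watson tree with offspring law
$\hat p(j)=(j+1)p(j+1)/m$. In the tree $\TT$, the number of children of the root
has law $p$, and these children are the roots of independent copies of
$\hat\TT$. The tree $\TT'$ consists of two independent copies of $\hat\TT$ whose
roots are joined by an edge. For each $r$, the empirical law of the balls of
radius $r$ in $G_n$ converges in probability to the law of the ball around the
root of $\TT$, see \cite[Section 2]{BR}. Seen from a uniform oriented edge, the
limit is $\TT'$. We refer to these facts as \emph{local convergence}.

Let $\zeta=\PP(|\TT|=\infty)\ge\rho$. If $\zeta>0$, then $p$ charges
$[3,\infty)$, because $p(2)<1$. In this case we use the following theorem of
Bollob\'as and Riordan \cite[Theorem 2]{BR}.

\smallskip\noindent
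(BR) \emph{For every $\delta>0$ there is $c>0$ with the following property. For
any degree sequence of length $n>1/c$ whose empirical law $p'$ satisfies
$\sum_jj|p'(j)-p(j)|<c$, with probability at least $1-2e^{-cn}$ the largest
component of the configuration model has size within $\delta n$ of $\zeta n$,
and all the others have size less than $\delta n$.}

\subsection{Estimates on the graph structure}

\begin{lem}\label{lhubs}
Assume $m=\infty$ and fix $\Delta\ge1$. Let $H=\{v:d_v>(L_n/n)^{1/2}\}$, and let
$I$ be the set of vertices of degree at most $\Delta$ whose neighbors all lie in
$H$.
\begin{itemize}
\item[(i)] $|H|=o(n)$, and w.h.p.\ $I$ contains all but $o(n)$ of the vertices
of degree at most $\Delta$.
\item[(ii)] For any $\eta>0$, w.h.p.\ every $U\subset H$ with
$\ed(I,U)\ge\eta n$ and $\ed(I,H\setminus U)\ge\eta n$ satisfies
$\ed(U,H\setminus U)\ge n$.
\end{itemize}
\end{lem}

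\begin{proof}
We have $|H|=o(n)$ because $L_n/n\to\infty$ and $(p_n)$ is tight. Also
$\vol(V_n\setminus H)\le(nL_n)^{1/2}=o(L_n)$. So a vertex of degree at most
$\Delta$ lies outside $I$ with probability $o(1)$, and (i) follows.

For (ii), let $U\subset H$ satisfy $\vol(U)\le\delta L_n$. Matching first the
half-edges of the vertices of degree at most $\Delta$, we get
\[
\PP(\ed(I,U)\ge\eta n)\le2^{\Delta n}(2\delta)^{\eta n}\le4^{-n},
\]
if $\delta=\delta(\eta,\Delta)$ is small. Suppose next that $U$ and
$H\setminus U$ both have volume at least $\delta L_n$. Match
$\lfloor\delta L_n/4\rfloor$ free half-edges of $U$ in turn. Each goes to
$H\setminus U$ with conditional probability at least $\delta/2$. Hence
$\PP(\ed(U,H\setminus U)<n)\le e^{-cL_n}\le4^{-n}$ for large $n$. A union bound
over $U$ concludes the proof.
\end{proof}

Say that $v$ is \emph{$\ell$-close} to a set $A$ if it is joined to $A$ by a
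path with at most $\ell$ edges, all of whose vertices have degree at most
$\ell$. The following robustness property of the giant component is in the
spirit of \cite{LM}.

\begin{lem}\label{lgiant}
Assume $m<\infty$ and $\zeta>0$, and let $\kC$ be the largest component. For all
$\eps,\eps'>0$ there is $\ell$ such that w.h.p., for every $A\subset\kC$ with
$|A|\ge\eps n$, all but $\eps'n$ vertices of $\kC$ are $\ell$-close to $A$.
\end{lem}

\begin{proof}
Take $\delta<\min(\eps,\eps',\zeta)/2$ and $c$ as in (BR). Fix a set of at most
$\kappa n$ half-edges, reveal their partners, and delete the resulting edges.
What remains is a configuration model, to which (BR) applies if $\kappa$ is
small. For small $\kappa$ there are at most $e^{cn/2}$ such sets. So w.h.p.,
after the deletion of any $\kappa n$ edges, there remains a component $\kC'$ of
size at least $(\zeta-\delta)n$. Applying (BR) to $G_n$ itself, we may assume
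that every such $\kC'$ is contained in $\kC$ and that
$|\kC\setminus\kC'|\le2\delta n$.

Now delete the edges incident to vertices of degree larger than $\ell$. In the
remaining graph there is $i<\ell$ such that at most $L_n/\ell$ edges join the
vertices at distance $i$ from $A$ to those at distance $i+1$. Delete these too.
If $\ell$ is large, at most $\kappa n$ edges have been deleted. The component
$\kC'$ meets $A$, so all its vertices are $\ell$-close to $A$.
\end{proof}

\begin{lem}\label{ldiam}
Assume $\rho>0$. For any $\eps>0$, w.h.p.\ $G_n$ has a component of diameter at
most $\eps n$ such that every other component has volume at most $\eps n$.
\end{lem}

\begin{proof}
If $m<\infty$, take $\kC$. The bound on the volumes follows from (BR). If $\kC$
contained a geodesic of length $\eps n$, no vertex of its last third would be
$\ell$-close to its first third, contradicting Lemma \ref{lgiant}.

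If $m=\infty$, take a component of maximal volume. A given set of $s$ half-edges
is matched within itself with probability at most $(s/L_n)^{s/2}$. For large $n$
this is at most $4^{-n}$ whenever $\eps n\le s\le L_n/2$ (distinguish $s\le4n$
and $s>4n$). A union bound over vertex sets gives the bound on the volumes.
Finally, no two vertices of the set $I$ of Lemma \ref{lhubs} are adjacent. So a
self-avoiding path has at most $2|V_n\setminus I|+1$ vertices, which is w.h.p.\
less than $\eps n$ if $\Delta$ is large.
\end{proof}

\section{Contact process with infinite mean degree}

The aim of this section is the following result.

\begin{prop}\label{pinf}
Assume $m=\infty$. If $t_n\to\infty$ and $\limsup n^{-1}\log t_n<\gamma^*$, then
$|\xi_{t_n}|/n\to\rho$ in probability.
\end{prop}

\subsection{One vertex in a prescribed environment}
Consider a vertex of degree $d$, the states of whose neighbors are prescribed.
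At time $u$, exactly $j(u)$ of its edges lead to healthy vertices, where $j$ is
piecewise constant. The vertex evolves according to its recovery marks and
incoming arrows. Call it \emph{silent} if it never sends an arrow to a healthy
neighbor while infected.

\begin{lem}\label{lone}
The probability that the vertex is silent during $[0,t]$ and healthy at time $t$
is at most
\[
1-\pi_d^2+\exp\Big(-\lambda\int_0^t(d-j(u))\,du\Big).
\]
If the vertex is initially infected, this probability is at most $1-\pi_d^2$.
\end{lem}

\begin{proof}
Write $\pi=\pi_d$. Let $x(u)$ and $y(u)$ be the probabilities that the vertex is
silent up to time $u$ and is then healthy, respectively infected. We have
$x+y\le1$ and
\[
x'=y-\lambda(d-j)x,\qquad y'=\lambda(d-j)x-(1+\lambda j)y .
\]
Set $F=x+(1-\pi)y-(1-\pi^2)$. Since $1-\pi=1/(1+\lambda d)$,
\[
F'=-\lambda(d-j)(1-\pi)(\lambda d\,x-y),
\]
while
\[
F\le x+(1-\pi)y-(1-\pi^2)(x+y)=\pi(1-\pi)(\lambda d\,x-y).
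\]
Hence $F'\le-\lambda(d-j)F/\pi$, so that
$F(t)\le F(0)\exp(-\frac\lambda\pi\int_0^t(d-j))$. To conclude, note that
$x\le F+1-\pi^2$, that $F(0)\le1$, and that $F(0)=\pi^2-\pi<0$ if the vertex
starts infected.
\end{proof}

\subsection{Persistence of a positive density}
Fix $\Delta$ with $p([1,\Delta])>0$, and set
$\gamma^*_\Delta=-\sum_{j\le\Delta}p(j)\log(1-\pi_j^2)$. Let $I$ and $H$ be as
in Lemma \ref{lhubs}, and let $\xi'$ be the contact process on the subgraph
induced by $I\cup H$, so that $\xi'_t\subset\xi_t$. For $v\in I$, let $j_v(u)$
be the number of edges from $v$ to $H\setminus\xi'_u$. For $\eta\in(0,1)$, set
\[
b_u=\sum_{v\in I}j_v(u),\qquad\theta=\inf\{u:|\xi'_u\cap I|<2\eta n\}.
\]
We work on a graph satisfying the conclusions of Lemma \ref{lhubs}. Then
\begin{equation}\label{rate}
u<\theta\ \text{ and }\ b_u\ge\eta n\quad\Longrightarrow\quad
\ed(\xi'_u,H\setminus\xi'_u)\ge\eta n .
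\end{equation}
Indeed, if $\ed(I,H\cap\xi'_u)\ge\eta n$, this follows from Lemma
\ref{lhubs}(ii). Otherwise at least $\eta n$ infected vertices of $I$ have only
healthy neighbors.

Given an interval $[s,t]$, let $N$ be the number of times a healthy vertex of
$H$ becomes infected during $[s,t]$. Let $\Lambda$ be the Lebesgue measure of
$\{u\in[s,t]:u<\theta,\ b_u\ge\eta n\}$. We use two facts. First, $N$ is at most
$|H|$ plus the number of recovery marks in $H\times[s,t]$. Second, by
\eqref{rate}, the compensator of $N$ is at least $\lambda\eta n\Lambda$.

\begin{lem}\label{ltheta}
For every $\eps>0$ and all small enough $\eta$, w.h.p.
\[
P(\theta\le t)\le t\,e^{-(\gamma^*_\Delta-\eps)n}\qquad\text{for all }t\ge1.
\]
\end{lem}

\begin{proof}
Take $\eta$ small enough that $|I|\ge2\eta n$ and
$h:=\eta/(2\lambda\Delta)\le1$. With probability at least $1/2$, at most
$\eta n$ arrows enter $I$ during $[\theta,\theta+h]$. Hence for $t\ge h$,
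\begin{equation}\label{At}
P(t-h<\theta\le t)\le2P(\kA_t),\qquad
\kA_t:=\{\theta>t-h,\ |\xi'_t\cap I|\le3\eta n\}.
\end{equation}
Set $\Lambda_0=2(\gamma^*_\Delta+1)/(\lambda\eta)$,
$T=\Delta(\Lambda_0+1)/\eta$ and $s=\max(t-T,0)$. Since $|H|=o(n)$, a Poisson
tail bound gives $P(N>\eta n)\le e^{-\gamma^*_\Delta n}$ for large $n$. The
exponential supermartingale of a counting process gives
$E\exp(-N+(1-e^{-1})\lambda\eta n\Lambda)\le1$, and so
\[
P(N\le\eta n,\ \Lambda\ge\Lambda_0)\le e^{\eta n-\lambda\eta n\Lambda_0/2}
\le e^{-\gamma^*_\Delta n}.
\]

It remains to bound the probability of
$\kA_t\cap\{N\le\eta n,\Lambda<\Lambda_0\}$. Call $v\in I$ \emph{exceptional} if
it infects a healthy vertex during $[s,t]$, or if $v\in\xi'_t$, or if $s>0$ and
$\int_s^tj_v>T/2$. On our event,
\[
\int_s^tb_u\,du\le\eta nT+\Delta n(\Lambda_0+h)\le2\eta nT,
\]
so there are at most $\eta n+3\eta n+4\eta n=8\eta n$ exceptional vertices.

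Fix $J\subset I$. Let $\xi^{(J)}$ be the process on the subgraph induced by
$H\cup J$, started at time $s$ from $\xi'_s\cap(H\cup J)$. If $J$ is the
exceptional set, then $\xi'$ and $\xi^{(J)}$ agree on $H\cup J$ during $[s,t]$.
Condition on $\xi'_s$ and on $\xi^{(J)}$, and let each $v\in I\setminus J$
evolve in the environment $\xi^{(J)}$. These evolutions are independent, since
they use disjoint families of Poisson processes, none of which is used by
$\xi^{(J)}$. If $J$ is the exceptional set, each such $v$ is silent during
$[s,t]$ and healthy at time $t$. Moreover, either $s=0$ and $v$ starts infected,
or $\int_s^t(d_v-j_v)\ge T/2$. Lemma \ref{lone} therefore gives
\[
P(\kA_t)\le2e^{-\gamma^*_\Delta n}+\sum_{|J|\le8\eta n}\
\prod_{v\in I\setminus J}\big(1-\pi_v^2+e^{-\lambda T/2}\big).
\]
As $\eta\to0$ we have $T\to\infty$. So by Lemma \ref{lhubs}(i), the right-hand
side is at most $e^{-(\gamma_\Delta^*-\eps/2)n}$ for small $\eta$ and large $n$.
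Summing \eqref{At} over multiples of $h$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pinf}]
Take $\Delta$ so large that $\gamma^*_\Delta>\limsup n^{-1}\log t_n$. For small
$\eta$, Lemma \ref{ltheta} gives $P(\theta\le t_n)=o(1)$ w.h.p. Fix $T$ and
consider the interval $[t_n-T,t_n]$. We have
$\lambda\eta nE(\Lambda)\le E(N)\le(1+T)|H|=o(n)$, and therefore
\[
E\int_{t_n-T}^{t_n}b_u\,du\le\eta nT+o(n).
\]
For $v\in I$, the function $y_v(u)=P(v\in\xi'_u)$ satisfies
$y_v'\ge\lambda d_v(1-y_v)-y_v-\lambda E(j_v)$. Hence
$y_v(t_n)\ge\pi_v-e^{-T}-\lambda\int_{t_n-T}^{t_n}E(j_v)$. Summing over $v$, we
get w.h.p.
\[
\frac1nE|\xi_{t_n}|\ge\sum_{j\le\Delta}p(j)\pi_j-e^{-T}-\lambda\eta T-o(1).
\]
Letting $\eta\to0$ and then $T,\Delta\to\infty$ gives
$\liminf\EE|\xi_{t_n}|/n\ge\rho$. On the other hand, Lemma \ref{lup}(i) shows
that $|\xi_{t_n}|/n\le\rho+\eps$ w.h.p., for every $\eps>0$. Together these
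imply convergence in probability.
\end{proof}

\section{Extinction in bounded time}

\begin{prop}\label{pT}
Assume $m<\infty$. For every $T\ge1$, the sequence $-n^{-1}\log Z_T(G_n)$
converges in probability to a finite constant $\gamma_T$.
\end{prop}

Interleaving two sequences of graphs shows that $\gamma_T$ depends on the
degrees only through $p$. It is nonincreasing in $T$. For $m<\infty$ we define
\begin{equation}\label{defgamma}
\gamma=\lim_{T\to\infty}\gamma_T .
\end{equation}

\subsection{An inequality for lifts}
A \emph{$k$-lift} of a graph $G$ is obtained by taking $k$ copies of each vertex
with its half-edges, and matching the copies of each half-edge $a$ with the
copies of $\bar a$ through some bijection.

\begin{lem}\label{llift}
If $\tilde G$ is a $k$-lift of a finite graph $G$, then
$Z_t(\tilde G)\le Z_t(G)^k$ for all $t>0$.
\end{lem}

\begin{proof}
We use a standard majorization fact. If $r_1,\dots,r_l,s_1,\dots,s_l$ are
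positive, then
\begin{equation}\label{major}
\prod_{j\in J}r_j\le s_1\cdots s_{|J|}\ \text{ for all }J\subset\{1,\dots,l\}
\quad\Longrightarrow\quad\sum_jr_j\le\sum_js_j .
\end{equation}
Indeed, with the $r_j$ in decreasing order,
$\sum(s_j-r_j)\ge\sum r_j\log(s_j/r_j)\ge0$ by Abel summation.

Let $f_t$ and $\tilde f_t$ refer to $G$ and $\tilde G$. For a set $\tilde A$ of
vertices of $\tilde G$, let $x_v$ be the number of copies of $v$ in $\tilde A$,
and put
\[
A_i=\{v:x_v\ge i\},\qquad F_t(\tilde A)=\prod_{i=1}^kf_t(A_i),\qquad
M(t)=\max_{\tilde A}\log\frac{\tilde f_t(\tilde A)}{F_t(\tilde A)}.
\]
It suffices to show that $M\le0$. As $t\to0$ we have $f_t(A)\sim t^{|A|}$ and
$\tilde f_t(\tilde A)\sim t^{|\tilde A|}$. Since $\sum_i|A_i|=|\tilde A|$, we
get $M(0+)=0$. As $M$ is a maximum of finitely many smooth functions, it is
enough to prove that
$\partial_t\log\tilde f_t(\tilde A)\le\partial_t\log F_t(\tilde A)$ whenever
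$\tilde A$ attains the maximum at time $t$.

Write $r_y=\tilde f_t(\tilde A\triangle\{y\})/\tilde f_t(\tilde A)$ and
$s_{v,i}=f_t(A_i\triangle\{v\})/f_t(A_i)$. The backward equation reads
\begin{align*}
\partial_t\log\tilde f_t(\tilde A)&=\sum_{y\in\tilde A}(r_y-1)
+\lambda\sum_{z\to y,\ z\in\tilde A,\ y\notin\tilde A}(r_y-1),\\
\partial_t\log F_t(\tilde A)&=\sum_v\sum_{i\le x_v}(s_{v,i}-1)
+\lambda\sum_{u\to v}\ \sum_{x_v<i\le x_u}(s_{v,i}-1),
\end{align*}
where $z\to y$ and $u\to v$ range over oriented edges. If $J$ is contained in
$\tilde A$ or disjoint from it, then \eqref{bhk} and maximality give
\begin{equation}\label{touch}
\prod_{y\in J}r_y\le\frac{\tilde f_t(\tilde A\triangle J)}{\tilde f_t(\tilde A)}
\le\frac{F_t(\tilde A\triangle J)}{F_t(\tilde A)}.
\end{equation}

If $J$ consists of copies of $v$ in $\tilde A$, the last ratio equals
$s_{v,x_v}\cdots s_{v,x_v-|J|+1}$. By \eqref{major}, the sum of $r_y-1$ over the
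copies of $v$ in $\tilde A$ is at most $\sum_{i\le x_v}(s_{v,i}-1)$. This takes
care of the recovery terms.

Now fix an oriented edge $u\to v$. Its copies contribute nonpositive terms,
since $r_y\le1$ for $y\notin\tilde A$. So there is nothing to prove if
$x_u\le x_v$. Otherwise at least $x_u-x_v$ of its copies go from $\tilde A$ to
the complement, and their heads are distinct. Keep $x_u-x_v$ of them and drop
the others. For a set $J$ of these heads, the last ratio in \eqref{touch} equals
$s_{v,x_v+1}\cdots s_{v,x_v+|J|}$. By \eqref{major}, their total contribution is
at most $\lambda\sum_{x_v<i\le x_u}(s_{v,i}-1)$, as required.
\end{proof}

\subsection{Reduction to a finite partition function}
Fix $T$ and write $Z=Z_T$. Deleting an edge multiplies $Z$ by a factor in
$[1,e^{2\lambda T}]$, and an isolated vertex contributes a factor $1-e^{-T}$.
Split each vertex of degree larger than $\Delta$ into vertices of degree one.
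This changes $\log Z$ by $O(\sum_{d_v>\Delta}d_v)$, which is an arbitrarily
small multiple of $n$ if $\Delta$ is large. The result is again a configuration
model with a convergent degree distribution, and its size divided by $n$
converges. So it suffices to prove Proposition \ref{pT} for bounded degrees. In
the rest of this section all degrees are at most $\Delta$.

Divide $[0,T]$ into $K$ equal slots, and define a discrete process from the same
Poisson points, starting from full occupancy. A half-edge \emph{fires} in a slot
if it carries an arrow in this slot and its vertex is infected at the start of
the slot. A vertex is infected at the end of a slot if it has no recovery mark
in the slot, and either it was infected at the start or the partner of one of
its half-edges fires. Let $Z^K(G)$ be the probability that all vertices are
healthy at the end of the last slot.

\begin{lem}\label{ldisc}
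For every $\eps>0$ there is $K$ such that
$|\log Z(G)-\log Z^K(G)|\le\eps|G|$ for all graphs $G$ with $|G|$ large enough.
\end{lem}

\begin{proof}
The facts above on edges and isolated vertices also hold for $Z^K$. So there is
$C$, independent of $K$, such that $Z(G-B)\le e^{C|B|}Z(G)$ for all vertex sets
$B$, and likewise for $Z^K$. In particular both $Z(G)$ and $Z^K(G)$ are at least
$e^{-Cn}$, where $n=|G|$.

Call a vertex \emph{bad} if some slot contains two points among its recovery
marks and its incoming and outgoing arrows. This has probability at most $C'/K$,
and these events are independent for pairwise nonadjacent vertices. Given
$\delta>0$, the probability of having more than $\delta n$ bad vertices is thus
at most $2^n(C'/K)^{\delta n/(\Delta+1)}\le e^{-Cn}/2$, if $K$ is large. If $B$
is the set of bad vertices, the two processes on $G-B$ agree at the end of each
slot. By monotonicity in the graph,
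\[
\tfrac12Z(G)\le\sum_{|B|\le\delta n}Z^K(G-B)
\le Z^K(G)\,e^{C\delta n}\sum_{i\le\delta n}\binom ni .
\]
The same holds with $Z$ and $Z^K$ exchanged. Now take $\delta$ small.
\end{proof}

Fix $\eps$ and such a $K$. The \emph{label} of a half-edge $a$ is the element
$\sigma_a$ of $\Omega=\{0,1\}^K\times\{0,1\}^K$ which records the slots in which
$a$ fires (its output) and those in which $\bar a$ fires (its input). A
labelling is \emph{compatible} with $G$ if $\sigma_{\bar a}=\sigma_a^*$ for all
$a$, where $*$ exchanges the two coordinates. Number the half-edges at each
vertex $v$, and let $\sigma_v$ be the list of their labels. Let $\psi(\sigma_v)$
be the probability that $v$, when fed with the prescribed inputs, produces the
prescribed outputs and ends healthy. This event involves only the recovery marks
of $v$ and its outgoing arrows. By induction on the slots, the process has
labelling $\sigma$ and dies out if and only if these events occur for all $v$.
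Hence
\[
Z^K(G)=\sum_{\sigma\text{ compatible}}\ \prod_v\psi(\sigma_v).
\]
Note that $\psi>0$ everywhere, since $v$ may stay infected until the last slot
and then recover.

\subsection{A first moment computation}
Consider $n$ vertices with $L$ half-edges in total. Suppose that each half-edge
has a \emph{color} $c_a$ in a fixed finite set with an involution $*$. The
\emph{type} $t_v$ of a vertex is the list of the colors of its half-edges. A
matching is \emph{admissible} if $c_{\bar a}=c_a^*$ for all $a$. The
\emph{profile} of a labelling is the empirical law $Q$ of $(t_v,\sigma_v)$ over
the vertices. It determines the empirical law $Q'$ of $(c_a,\sigma_a)$ over the
half-edges. Let $Z^K(G,Q)$ be the contribution to $Z^K(G)$ of the labellings
with profile $Q$. With $\ent$ denoting Shannon entropy, set
\[
\kB(Q)=E_Q\log\psi(\sigma_v)+\ent_Q(\sigma_v\mid t_v)
-\frac{L}{2n}\ent_{Q'}(\sigma_a\mid c_a).
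\]

\begin{lem}\label{lcount}
If $G$ is given by a uniform admissible matching, then $\EE Z^K(G,Q)$ is either
zero or $\exp(n\kB(Q)+O(\log n))$, uniformly in $Q$.
\end{lem}

\begin{proof}
There are $\exp(n\ent_Q(\sigma_v\mid t_v)+O(\log n))$ labellings with profile
$Q$, and each has weight $\exp(nE_Q\log\psi)$. Suppose that the half-edges are
divided into boundedly many classes of sizes $n_x$, and that class $x$ has to be
matched to class $x^*$, possibly equal to $x$. By Stirling's formula, the number
of such matchings is either zero or
$\exp(\frac12\sum_xn_x(\log n_x-1)+O(\log n))$. Apply this to the classes given
by $(c_a,\sigma_a)$ and to those given by $c_a$. The ratio is the probability
that a given labelling is compatible with $G$. It is either zero or
$\exp(-\frac L2\ent_{Q'}(\sigma_a\mid c_a)+O(\log n))$.
\end{proof}

Let $\nu_v$ be a probability measure on $\Omega^{d_v}$ for each vertex $v$ of a
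graph $G$, and let $\nu_a$ be its marginal at the half-edge $a$. Call this
family \emph{consistent} if $\nu_{\bar a}$ is the image of $\nu_a$ under $*$ for
all $a$.

\begin{lem}\label{lbethe}
For every graph $G$ without isolated vertices and every consistent family,
\[
\log Z(G)\ge\kB_G(\nu)-\eps|G|,\qquad
\kB_G(\nu):=\sum_v\big(E_{\nu_v}\log\psi+\ent(\nu_v)\big)
-\frac12\sum_a\ent(\nu_a).
\]
\end{lem}

\begin{proof}
The consistent families form a rational polytope, on which $\kB_G$ is
continuous. So we may assume that $\nu$ is rational. Let $k$ be a large multiple
of its denominators. Take $k$ copies of each vertex, and give the color $a$ to
every copy of the half-edge $a$, with the involution $a\mapsto\bar a$. The
admissible matchings are the $k$-lifts of $G$. Label the copies of each $v$ with
empirical law $\nu_v$. By consistency this labelling is compatible with some
lift, and its profile satisfies $|G|\kB(Q)=\kB_G(\nu)$. By Lemma \ref{lcount},
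some lift has $\log Z^K(\tilde G)\ge k\kB_G(\nu)-O(\log k)$. Lemmas \ref{llift}
and \ref{ldisc} then give
\[
k\log Z(G)\ge\log Z(\tilde G)\ge k\kB_G(\nu)-\eps k|G|-O(\log k).
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{pT}}
Define the \emph{views} of a half-edge $a$ at a vertex $v$ as follows. The view
$w_a^0$ consists of $d_v$ and the number of $a$. Then
$w^{r+1}_a=(w^0_a,(w^r_{\bar b})_b)$, where $b$ runs over the other half-edges
at $v$. The color of level $r$ is $c^r_a=(w^r_a,w^r_{\bar a})$, with the
involution that exchanges the coordinates. Let $t^r_v$ be the corresponding
types. We need three properties.
\begin{itemize}
\item[(a)] The color $c_a^{r+1}$ determines the pair formed by $t^r_v$ and the
number of $a$, and this pair determines $c^r_a$.
\item[(b)] Given the colors of level $r$, the matching of $G_n$ is uniform among
the admissible ones.
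\item[(c)] The empirical law of $(t^r_v)$ converges in probability to a
deterministic limit.
\end{itemize}
Property (a) follows from the definition, since $w^{r+1}_a$ determines $w^r_a$.
For (b), an induction on $i\le r$ shows that every admissible matching produces
the same views $w^i$, and hence the same colors. Property (c) is local
convergence, as the law of the matching is invariant under renumbering the
half-edges at each vertex.

Let $G$ and $G'$ be independent, with the laws of $G_n$ and $G_{n'}$, where
$n,n'\to\infty$. Fix a large integer $R$. There are polynomially many profiles
of each level. So by (b), Lemma \ref{lcount} and Markov's inequality, w.h.p.
\[
\log Z^K(G,Q)\le n\kB(Q)+O(\log n)
\]
for all profiles $Q$ of all levels $r\le R$. Choose a compatible labelling
$\sigma$ whose profile of level $R$ makes the largest contribution to $Z^K(G)$.
Let $Q_r$ be its profile of level $r$. As $Q_R$ determines $Q_r$, we have
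$Z^K(G,Q_r)\ge Z^K(G,Q_R)\ge n^{-O(1)}Z^K(G)$. Therefore
\begin{equation}\label{upperB}
\log Z^K(G)\le n\kB(Q_r)+O(\log n)\qquad\text{for all }r\le R.
\end{equation}

The empirical entropies $\ent(\sigma_a\mid c^r_a)$ are nonincreasing in $r$ and
lie in $[0,\log|\Omega|]$. Choose $r<R$ such that
\[
\ent(\sigma_a\mid c_a^r)-\ent(\sigma_a\mid c^{r+1}_a)\le R^{-1}\log|\Omega|.
\]
For the vertices and half-edges of either graph, set
$\alpha_v=Q_r(\,\cdot\mid t^r_v)$ and $\beta_a=Q'_r(\,\cdot\mid c^r_a)$. Here we
use the uniform law when the type or color does not occur in $G$. Since $\sigma$
is compatible, $\beta_{\bar a}$ is the image of $\beta_a$ under $*$. Let
$\delta_a$ be the total variation distance between $\beta_a$ and the marginal of
$\alpha_v$ at $a$. On $G$, property (a) and Pinsker's inequality give
\begin{equation}\label{pinsker}
\frac1{|G|}\sum_a\delta_a\le\Delta\sqrt{R^{-1}\log|\Omega|},
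\end{equation}
and by definition
\begin{equation}\label{BQ}
\frac1{|G|}\Big[\sum_v\big(E_{\alpha_v}\log\psi+\ent(\alpha_v)\big)
-\frac12\sum_a\ent(\beta_a)\Big]=\kB(Q_r).
\end{equation}
The two left-hand sides are averages over $v$ of uniformly bounded functions of
$t^r_v$. By (c), w.h.p.\ \eqref{pinsker} and \eqref{BQ} also hold on $G'$, up to
errors $o(1)$.

On $G'$, modify each $\alpha_v$ one coordinate at a time, using optimal
couplings. We obtain a law $\nu_v$ with marginals $\beta_a$, at distance at most
$\sum_{a\text{ at }v}\delta_a$ from $\alpha_v$. The family $\nu$ is consistent.
The map $\alpha\mapsto E_\alpha\log\psi+\ent(\alpha)$ is bounded and uniformly
continuous, and does not depend on $R$. So if $R$ was chosen large enough, then
$\kB_{G'}(\nu)/n'\ge\kB(Q_r)-\eps$ w.h.p. Combining this with Lemma
\ref{lbethe}, \eqref{upperB} and Lemma \ref{ldisc}, we get w.h.p.
\[
\frac1{n'}\log Z(G')\ge\frac1n\log Z(G)-4\eps .
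\]
The roles of $G$ and $G'$ can be exchanged, and $\eps$ is arbitrary. So the
difference between the two independent, uniformly bounded variables
$n^{-1}\log Z(G)$ and $(n')^{-1}\log Z(G')$ tends to zero in probability. Hence
their means form a Cauchy sequence and, taking $n=n'$, their variances tend to
zero. \qed

\section{Contact process with finite mean degree}

In this section $m<\infty$, and $\gamma$ is given by \eqref{defgamma}. We prove
the counterpart of Proposition \ref{pinf}.

\begin{prop}\label{pfin}
If $\rho=0$, then $\gamma=0$, and $|\xi_{t_n}|/n\to0$ in probability whenever
$t_n\to\infty$. If $\rho>0$, then $\gamma>0$, and $|\xi_{t_n}|/n\to\rho$ in
probability whenever $t_n\to\infty$ and $\limsup n^{-1}\log t_n<\gamma$.
\end{prop}

\subsection{An embedded branching process}
The growth of the contact process on Galton--Watson trees is studied in
\cite{H}, see also \cite{NNS}. We need a version for $\TT$ which allows leaves
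and an infinite offspring mean, and which controls where the infected vertices
are.

On a rooted tree, let $N_r$ be the number of vertices at depth $r$ reached by an
infection path from $(o,0)$ whose previous vertices all have depth less than
$r$. Then $\kS=\{N_r\ge1\text{ for all }r\}$ is the event that infinitely many
vertices are ever infected. Outside $\kS$ the process dies out a.s. The
following principle holds on both $\TT$ and $\hat\TT$.

\smallskip\noindent
(P) \emph{Let $(\kA_s)_{s\ge0}$ be events concerning a copy of $\hat\TT$ and its
Poisson processes, with $\inf_s\PP(\kA_s)>0$. Almost surely on $\kS$, there are
$x\ne o$ and $s$ such that $x\in\xi^o_s$ and $\kA_s$ occurs in the subtree
rooted at $x$.}

\smallskip\noindent
Indeed, reveal the tree and its arrows up to depth $r$, and the recovery marks
at depths less than $r$. If $N_r\ge1$, this exhibits a vertex $x$ at depth $r$
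and a time $s$ at which it is infected, while the subtree of $x$ is still
unexplored. So the conclusion has conditional probability at least
$\inf_s\PP(\kA_s)$, and L\'evy's $0$--$1$ law applies.

Fix positive integers $R,S,\Delta$. For an oriented edge $e$ of a tree, let
$e^+$ be its head, and let $\TT_e$ be the subtree in front of $e$, rooted at
$e^+$. Let $e'$ be an edge of $\TT_e$ oriented from depth $R-1$ to depth $R$.
Write $e\Rightarrow_je'$ if there is an infection path in $\TT_e$ from
$(e^+,jS)$ to $((e')^+,(j+1)S)$ whose vertices, except the last one, have depth
less than $R$ and degree at most $\Delta$. Consider the chains
\[
e\Rightarrow_j\ \cdots\ \Rightarrow_{j+k-1}e'
\]
of $k$ steps. Let $X_k(e,j)$ be the number of those starting at $e$, and
$Y_k(e',j)$ the number of those ending at $e'$. Both are at most $\Delta^{kR}$.
If $\TT_e$ is a copy of $\hat\TT$, then $(X_k(e,j))_{k\ge0}$ is a Galton--Watson
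process with bounded offspring. We denote its offspring mean by $\mu$.

\begin{lem}\label{lmu}
If $\kS$ has positive probability on $\TT$, then $\mu>1$ for some $R,S,\Delta$.
\end{lem}

\begin{proof}
The tree is infinite with positive probability and $p(2)<1$. So $\hat p$ has
mean larger than one, and the generation sizes tend to infinity a.s.\ when the
tree is infinite. We first show that
\begin{equation}\label{Nr}
\EE(N_r)>1\quad\text{on $\hat\TT$, for some }r.
\end{equation}

\emph{Case 1: $\kS$ has positive probability on $\hat\TT$.} Given $K$, let
$\kA_s$ be the event that the infection started from the root at time $s$
reaches $K$ vertices of one generation, and from each of them goes on to
infinitely many vertices, by paths inside the subtree of that vertex. Its
probability is positive and does not depend on $s$. By (P), a.s.\ on $\kS$ we
have $N_r\ge K$ for all large $r$. As $K$ is arbitrary, Fatou's lemma gives
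\eqref{Nr}.

\emph{Case 2: $\kS$ has probability zero on $\hat\TT$.} Then on $\TT$, each
arrow leaving the root leads to only finitely many vertices by paths avoiding
the root. So a.s.\ on $\kS$ the root is infected at arbitrarily large times, and
by the strong Markov property every vertex is infected at some time. Hence for
some $\ell\ge1$, the mean number of vertices at depth $\ell$ which are ever
infected exceeds $m$. Sort these vertices according to their ancestor at depth
one. It follows that in $\TT'$, with central edge $oo'$, the mean number of
vertices on the side of $o'$, at distance $\ell$ from $o$, which are ever
infected from $o$, exceeds $1$.

By monotone convergence, for large $\Gamma$ and $M$ this remains true if we keep
only the first $\Gamma$ children of each vertex in the two copies of $\hat\TT$,
and use only paths staying within distance $M$ of $o$. Let $q$ be the pruned
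offspring law, and $\bar q>1$ its mean. Let $\LL$ be the tree obtained from the
line $\mathbb Z$ by giving each site, independently, $j$ additional children
with probability $(j+1)q(j+1)/\bar q$. These children are the roots of
independent Galton--Watson trees with law $q$. Let $w$ be the $\PP$-probability
that in $\LL$ an infection path from $(0,0)$ reaches the site $\ell$ while
staying within distance $M$ of $0$.

Recall the many-to-one formula: a mean number of vertices at depth $i$ equals
$\bar q^{\,i}$ times the corresponding probability in the tree whose offspring
numbers along a path of length $i$ are size-biased, as on the line of $\LL$.
Since the size-biased law dominates $q$, a half-line of $\LL$ with its attached
trees stochastically contains a Galton--Watson tree with law $q$. We conclude
that $\bar q^{\,\ell-1}w>1$, and so $\bar q^{\,\ell}w>1$.

Now let $r=k\ell+2M+1$. In $\LL$, let the infection go straight from $0$ to $M$.
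Then, for $0\le i<k$, let it go from $M+i\ell$ to $M+(i+1)\ell$ within distance
$M$ of $M+i\ell$. Finally let it go straight to $r$. Such a path avoids the
negative sites, and stays at distance less than $r$ from $0$ until its last
jump. Given $\LL$, by the strong Markov property it exists with probability at
least $\pi_1^{2M+1}\prod_{i<k}w_i$. Here each $w_i$ has mean $w$ and is an
increasing function of the independent offspring numbers. Harris' inequality and
the many-to-one formula give $\EE(N_r)\ge\bar q^{\,r}\pi_1^{2M+1}w^k$. This
tends to infinity with $k$, which proves \eqref{Nr}.

\smallskip
To conclude, choose integers $U$ and $\Delta$ such that the vertices counted in
$N_r$ which are reached before time $U$, through vertices with fewer than
$\Delta$ children, have a mean number $\mu_0>1$. Restart from each of them in
its own subtree, and iterate. On average $\mu_0^k$ vertices at depth $kr$ are
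reached in this way before time $kU$. For some integer $S\le kU$, on average at
least $\mu_0^k/(kU)$ of them are reached during $[S-1,S]$. Each of these stays
infected until time $S$ with probability at least $e^{-1}$. With $R=kr$ we get
$\mu\ge\mu_0^k/(ekU)$, which exceeds $1$ for large $k$.
\end{proof}

Assume that $\PP(\kS)>0$ on $\TT$, and fix such $R,S,\Delta$. The martingale
$\mu^{-k}X_k(e,j)$ is bounded in $L^2$, so $W(e,j)=\inf_k\mu^{-k}X_k(e,j)$ is
positive with positive probability. Apply (P) to the event that $e^+$ has no
recovery mark in $[s,jS]$ and $W(e,j)>0$, where $j=\lceil s/S\rceil$. We obtain:
\begin{equation}\label{seed}
\text{a.s.\ on $\kS$, there is $(e,j)$ such that $e^+\in\xi^o_{jS}$ and
$W(e,j)>0$.}
\end{equation}
In particular the process survives forever a.s.\ on $\kS$. Thus $\PP(\kS)=\rho$
on $\TT$ in all cases.

\begin{lem}\label{lback}
Assume $\rho>0$, and let $e'$ be the central edge of $\TT'$. There is $C$ such
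that $\EE(Y_k(e',j)^2)\le C\mu^{2k}$ for all $k$ and $j$.
\end{lem}

\begin{proof}
Write $Y_k=Y_k(e',j)$. Counting the chains in the tree-like parts of $G_n$ by
their first and by their last edge, and using local convergence, we get
$\EE(Y_k)=\mu^k$. We have
\[
Y_k=\sum_{g\,\Rightarrow_{j+k-1}\,e'}Y_{k-1}(g,j).
\]
The variable $Y_{k-1}(g,j)$ depends on the tree behind $g$ and on times before
$(j+k-1)S$. The event $g\Rightarrow_{j+k-1}e'$ depends on the tree in front of
$g$ and on later times. So the diagonal terms of $Y_k^2$ have mean
$\mu\,\EE(Y_{k-1}^2)$.

For the other terms, note that at most $\Delta^R$ edges $g$ lead to $e'$ through
$R$ vertices of degree at most $\Delta$, and that the trees behind them are
independent copies of $\hat\TT$. If we ignore the recovery marks at their heads,
the variables $Y_{k-1}(g,j)$ increase and become independent, and their means
are multiplied by at most $e^S$. Hence
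\[
\EE(Y_k^2)\le\mu\,\EE(Y_{k-1}^2)+\Delta^{2R}e^{2S}\mu^{2k-2},
\]
and the lemma follows since $\mu>1$.
\end{proof}

\subsection{Return to the metastable density}

\begin{lem}\label{lmix}
Let $\eps>0$.
\begin{itemize}
\item[(i)] For every large enough $T$ there is $c>0$ such that w.h.p.
\[
P(|\xi_T|>(\rho+\eps)n)\le e^{-cn}.
\]
\item[(ii)] If $\rho>0$, there are arbitrarily large $T$, and $c=c(T)>0$, such
that w.h.p.
\[
P(|\xi^A_T|<(\rho-\eps)n)\le e^{-cn}\qquad
\text{for all $A\subset\kC$ with }|A|\ge\eps n.
\]
\end{itemize}
\end{lem}

\begin{proof}
We begin with a concentration bound. For any $r$ there is $c>0$ such that
w.h.p.\ the following holds. If each indicator $\chi_v$ depends only on the
Poisson processes within distance $r$ of $v$, then
\begin{equation}\label{conc}
P\Big(\Big|\sum_v(\chi_v-E\chi_v)\Big|>\eps n/2\Big)\le e^{-cn}.
\end{equation}
Indeed, for some constant $M$, w.h.p.\ all but $\eps n/4$ vertices have at most
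$M$ vertices within distance $2r$. They can be split into $M$ classes, in each
of which the $\chi_v$ are independent, and Hoeffding's inequality applies.

For (i), let $\chi_v$ indicate that the process started from $v$ reaches
distance $r$ from $v$ or is alive at time $T$. By duality, $|\xi_T|$ is
stochastically dominated by $\sum_v\chi_v$. On $\TT$, the mean of $\chi_o$ tends
to $\PP(\kS)=\rho$ as $T\to\infty$ and then $r\to\infty$. Local convergence and
\eqref{conc} give (i).

For (ii), let $\delta=\eps/8$. By \eqref{seed} there is $r$ such that, with
probability larger than $\rho-\delta$, the root of $\TT$ has a \emph{witness}.
By this we mean a pair $(e,j)$ with $j\le r$ and $W(e,j)\ge1/r$, such that
$(o,0)\to(e^+,jS)$ by a path with at most $r$ jumps, whose vertices have degree
at most $r$. Let $\delta'>0$ be small. By Lemma \ref{lgiant}, choose $\ell$ such
that w.h.p., for all $A$ as in the statement, the set $B$ of vertices of $\kC$
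which are not $\ell$-close to $A$ has volume at most $\delta'n$. Finally let
$k>r$ be large, and set $T=kS+1$ and $r'=r+kR+\ell+1$.

Call $v\in\kC$ \emph{good} if its ball of radius $3r'$ is a tree and it has a
witness $(e,j)$, where the condition on $W$ is now replaced by
$X_{k-j}(e,j)\ge\mu^{k-j}/r$. A vertex with such a witness lies in a component
of size larger than $k-r$. For large $k$, w.h.p.\ at most $\delta n$ vertices
outside $\kC$ do so. By local convergence, w.h.p.\ the $P$-mean number of good
vertices is therefore at least $(\rho-2\delta)n$.

Call a witness $(e,j)$ of a good vertex \emph{lost} if at least $\mu^{k-j}/(2r)$
of the chains counted in $X_{k-j}(e,j)$ end with an edge whose head is in $B$.
On $G_n$, set $Y_{k-j}(e',j)=0$ unless the ball of radius $2r'$ around the head
of $e'$ is a tree. By Lemma \ref{lback} and local convergence, w.h.p.
\[
\sum_{e'}E\big(Y_{k-j}(e',j)^2\big)\le2CL_n\mu^{2(k-j)}
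\qquad\text{for all }j\le r.
\]
By the Cauchy--Schwarz inequality, the mean number of lost witnesses is at most
\[
\sum_{j=0}^r2r\mu^{j-k}\sum_{e':\,(e')^+\in B}E\,Y_{k-j}(e',j)
\le2r(r+1)\sqrt{2CL_n\delta'n}.
\]
Each pair is a witness for at most $(r+1)^r$ vertices. So we can choose
$\delta'$, independently of $k$, such that on average at most $\delta n$ good
vertices have a lost witness.

Let $v$ be a good vertex with a witness which is not lost. At time $kS$, the
process started from $v$ contains at least $\mu^{k-r}/(2r)$ vertices which are
$\ell$-close to $A$. Choose a corresponding path to $A$ for each of them. Each
path meets at most $(\ell+1)^{2\ell}$ of the others. It carries the infection to
$A\times\{T\}$ during $[kS,T]$ with a probability bounded below in terms of
$\ell$ and $\lambda$, and disjoint paths do so independently. If $k$ is large,
one of them succeeds with conditional probability at least $1-\delta$.

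Let $\chi_v$ indicate that an infection path joins $(v,0)$ to $A\times\{T\}$
within distance $r'$ of $v$. We have shown that
$\sum_vE\chi_v\ge(\rho-4\delta)n$. The properties of the graph used for this
hold w.h.p.\ simultaneously for all $A$. By duality, $|\xi^A_T|$ stochastically
dominates $\sum_v\chi_v$, and \eqref{conc} gives (ii).
\end{proof}

\subsection{Proof of Proposition \ref{pfin}}
The law of $\xi_t$ is stochastically decreasing in $t$. So Lemma \ref{lmix}(i)
gives $|\xi_{t_n}|\le(\rho+\eps)n$ w.h.p., for all $\eps>0$ and all
$t_n\to\infty$. If $\rho=0$, the same lemma and \eqref{kill} also give
$Z_{T+1}(G_n)\ge\frac12e^{-\omega(\eps)n}$ w.h.p.\ for large $T$. Hence
$\gamma=0$.

Assume now that $\rho>0$. Fix $\eps<\rho/2$, and take $T$ and $c$ for which both
parts of Lemma \ref{lmix} hold. Let
\[
\kappa=\min\{k\ge1:|\xi_{kT}\cap\kC|<\eps n\}.
\]
W.h.p.\ $|\kC|\ge\eps n$, and Lemma \ref{lmix}(ii) gives
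$Z_{kT}(G_n)\le P(\kappa\le k)\le ke^{-cn}$. So $\gamma\ge c>0$.

Set $\eps'=\eps+\omega(2\eps)$. There is $T'\ge1$ such that w.h.p.
\begin{equation}\label{low}
f_{T'}(A)\ge e^{-\eps'n}\qquad\text{whenever }|A\cap\kC|<\eps n.
\end{equation}
Indeed, all but $\eps n$ of the vertices outside $\kC$ lie in components of
bounded volume, and these vertices satisfy $f_{T'}(\{v\})\ge e^{-\eps}$ if $T'$
is large. At most $2\eps n$ vertices of $A$ remain, and we conclude by
\eqref{bhk} and \eqref{kill}.

For $j\ge1$, let $\Xi_j\supset\xi_{jT}$ be the state at time $jT$ of the process
restarted from full occupancy at time $(j-1)T$. Call $j$ a \emph{renewal} if
$|\Xi_j\setminus\xi_{jT}|\le2\eps n$. Thus $1$ is always a renewal. By Lemma
\ref{lmix}, on $\{\kappa\ge j\}$ and given the past at time $(j-1)T$, the index
$j$ fails to be a renewal with probability at most $2e^{-cn}$. Fix an integer
$K>\gamma/c$. For large $n$ and all $k$,
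\[
P\big(\kappa=k,\text{ no renewal in }(k-K,k]\big)\le(2e^{-cn})^K
\le e^{-\gamma n}.
\]
On the other hand, let $j\in(k-K,k]$ and $u=(k-j)T+T'$. Using first the Markov
property and \eqref{low}, and then \eqref{bhk} and \eqref{kill}, we get
\begin{align*}
P(\kappa=k,\ j\text{ is a renewal})
&\le e^{\eps'n}E\big(f_u(\xi_{jT})\one(j\text{ is a renewal})\big)\\
&\le e^{2\eps'n}Ef_u(\Xi_j)=e^{2\eps'n}Z_{T+u}(G_n)
\le e^{2\eps'n}Z_{KT+T'}(G_n).
\end{align*}
By Proposition \ref{pT}, $Z_{KT+T'}(G_n)\le e^{-(\gamma-\eps)n}$ w.h.p.
Altogether, w.h.p.
\[
P(\kappa\le k)\le k\,e^{-(\gamma-4\eps')n}\qquad\text{for all }k.
\]

Suppose that $\limsup n^{-1}\log t_n<\gamma$, and let $k_n=\lceil t_n/T\rceil$.
If $\eps$ is small, then $\kappa>k_n$ w.h.p. Lemma \ref{lmix}(ii) then gives
$|\xi_{(k_n+1)T}|\ge(\rho-\eps)n$ w.h.p. By stochastic monotonicity the same
holds for $\xi_{t_n}$. \qed

\section{Proof of Theorem \ref{td}}

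From now on $\gamma$ denotes $\gamma^*$ if $m=\infty$, and the constant
\eqref{defgamma} if $m<\infty$. It remains to remove the restriction on $t_n$ in
Propositions \ref{pinf} and \ref{pfin}. The following estimate plays the role of
the coupling in \cite[Section 6]{CS}, but needs no vertex of large degree. Its
proof adapts the classical bound on the total influence of a monotone function.

\begin{prop}\label{pcouple}
Let $G$ be a connected graph with at most $n$ vertices and diameter at most $D$,
where $D\ge1$ is an integer. Set $c_0=e^{-2}(1-e^{-\lambda})$. For every integer
$N\ge1$,
\[
P\big(\varnothing\ne\xi^x_{ND}\ne\xi_{ND}\text{ for some vertex }x\big)
\le\frac{n^4c_0^{-D}}{\sqrt N}.
\]
\end{prop}

\begin{proof}
Fix two vertices $x,y$. Let $g=\one(y\in\xi^x_{ND})$, and let $q$ be the
probability of the event
$\kA=\{\xi^x_{ND}\ne\varnothing,\ y\in\xi_{ND},\ g=0\}$. For $1\le k\le N$ and
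vertices $u,v$, define
\begin{align*}
F_k(u,v)&=\{(u,(k-1)D)\to(v,kD)\},\\
B_k(u,v)&=\{(x,0)\to(u,(k-1)D),\ (v,kD)\to(y,ND)\}.
\end{align*}
Following a geodesic at unit speed and then waiting, we see that
$P(F_k(u,v))\ge c_0^D$.

Condition on the Poisson points outside $[(k-1)D,kD]$, which are independent of
$F=F_k(u,v)$. By Harris' inequality, the conditional covariance of $g$ and
$\one(F)$ is nonnegative. On $B_k(u,v)$ the event $F$ forces $g=1$, so this
covariance equals $P(F)$ times the conditional probability that $g=0$. Hence
\[
\cov\big(g,\one(F_k(u,v))\big)\ge c_0^D\,P(g=0,\ B_k(u,v)).
\]
On $\kA$, for each $k$ some $B_k(u,v)$ occurs. So the variables
$M_k=\sum_{u,v}\one(F_k(u,v))$ satisfy $\cov(g,M_k)\ge c_0^Dq$. They are
independent and bounded by $n^2$. The Cauchy--Schwarz inequality gives
\[
Nc_0^Dq\le\cov\Big(g,\sum_kM_k\Big)\le n^2\sqrt N .
\]
Summing over $x$ and $y$ concludes the proof.
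\end{proof}

If $\rho=0$, Theorem \ref{td} is contained in Proposition \ref{pfin}. So assume
$\rho>0$, which implies $\gamma>0$. Fix $\alpha\in(0,\gamma)$ and set
$a_n=e^{\alpha n}$. Apply Lemma \ref{ldiam} with $\eps$ small compared with
$\alpha$. Since $(1-\pi_v^2)^{-1}\le e^{\lambda d_v}$, Lemma \ref{lup}(iii) and
Markov's inequality show that w.h.p.\ all components of volume at most $\eps n$
are healthy at time $a_n$. To the remaining component we apply Proposition
\ref{pcouple}, with $D=\lceil\eps n\rceil$ and $N=\lfloor a_n/D\rfloor$. We
obtain
\begin{equation}\label{couple}
\delta_n:=\max_{A\subset V_n}P(\varnothing\ne\xi^A_{a_n}\ne\xi_{a_n})
\longrightarrow0\qquad\text{in probability.}
\end{equation}

By passing to subsequences, we may assume that either $t_n\le a_n$ for all $n$,
or $t_n>a_n$ for all $n$. In the first case, Propositions \ref{pinf} and
\ref{pfin} give $|\xi_{t_n}|/n\to\rho$, and in particular $\tau_n>t_n$ w.h.p. In
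the second case, apply \eqref{couple} at time $t_n-a_n$. W.h.p.\ the set
$\xi_{t_n}$ is either empty or equal to the state of the process restarted from
full occupancy at time $t_n-a_n$. This state has the law of $\xi_{a_n}$, whose
density converges to $\rho$. \qed

\section{Proof of Theorem \ref{tr}}

We start with (i) and (ii). The difference between $-\log(1-\pi_j^2)$ and
$\log j$ is bounded in $j$. So \eqref{hyp} implies that
$-n^{-1}\sum_v\log(1-\pi_v^2)\to\gamma^*$, and Lemma \ref{lup}(iii) gives
\begin{equation}\label{star}
\limsup_n\frac1n\log E(\tau_n)\le\gamma^* .
\end{equation}
Let $c>\gamma$. Then $E(\tau_n)\le e^{cn}$ w.h.p. This follows from \eqref{star}
if $m=\infty$, and from \eqref{submult} and Proposition \ref{pT} if $m<\infty$.
Markov's inequality gives the corresponding upper bound on $\tau_n$.

If $\rho>0$ and $0<c<\gamma$, Propositions \ref{pinf} and \ref{pfin} show that
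$\tau_n>e^{cn}$ w.h.p., and hence that $E(\tau_n)\ge e^{cn}/2$ w.h.p. If
$\rho=0$, then $\gamma=0$, and it is enough to note that $\tau_n$ is at least
the time of the first recovery mark of a given vertex. This proves both
convergences, and \eqref{star} then gives $\gamma\le\gamma^*$. We have already
seen that $\gamma>0$ if and only if $\rho>0$.

For (iii) we follow Mountford's argument \cite{M}, based on \eqref{couple}. Let
$\phi(t)=P(\tau_n>t)$. Comparing with the process restarted from full occupancy
at time $\max(t-a_n,0)$, we get
\[
\phi(t)-\phi(t+a_n)\le\delta_n+P(\tau_n\le2a_n).
\]
Comparing with the process restarted at time $t$, and using \eqref{submult}, we
get
\[
0\le\phi(t)\phi(s)-\phi(t+s)\le\phi(t)-\phi(t+a_n)+\delta_n .
\]
By (i), $P(\tau_n\le2a_n)\to0$ in probability. Therefore
$\sup_{s,t}|\phi(t+s)-\phi(t)\phi(s)|\to0$ in probability. Define $t^*$ by
$\phi(t^*)=e^{-1}$. Then $\phi(xt^*)\to e^{-x}$ in probability, first for
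rational $x$, and then for all $x\ge0$ by monotonicity. Since
$\phi(xt^*)\le e^{-\lfloor x\rfloor}$ by \eqref{submult}, we also have
$E(\tau_n)/t^*=\int_0^\infty\phi(xt^*)\,dx\to1$ in probability. This proves
(iii). \qed

\section{Extension to simple graphs}

Suppose in addition that $\sum_vd_v^2=O(n)$. Then the probability that $G_n$ is
simple is bounded away from zero \cite{Ja}, and given this event $G_n$ is a
uniform simple graph with the prescribed degrees. All our conclusions are
convergences in probability. So Theorems \ref{td} and \ref{tr} hold for uniform
simple graphs, with the same constants.

This applies to the Erd\H{o}s--R\'enyi graph $G(n,c/n)$. Given its degrees it is
uniform, and the degrees of its non-isolated vertices satisfy our assumptions in
probability, with $p$ the Poisson law of mean $c$ conditioned to be positive.
The isolated vertices contribute $o(n)$ to $|\xi_{t_n}|$, and they all recover
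in a time of mean $O(\log n)$. Hence both theorems hold for $G(n,c/n)$, for all
$c>0$ and $\lambda>0$, with $\rho$ and $\gamma$ multiplied by $1-e^{-c}$.

\end{document}
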